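# Isolated circular orders of hyperbolic 3-manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a compact orientable irreducible atoroidal 3-manifold whose boundary is connected and of positive even genus. We prove that $\pi_1(Y)$ has an isolated circular order, and that the associated central extension has a finitely generated positive cone. The order is built along a sutured manifold hierarchy.

## 1. Introduction

In what follows, $Y$ is a compact connected oriented 3-manifold with nonempty boundary, and $G=\pi_1(Y)$. We call $Y$ *atoroidal* if $G$ contains no copy of $\mathbb Z^2$. We address the problem of which hyperbolic groups have isolated circular orders. We show that $G$ has one whenever $Y$ is irreducible and atoroidal and $\partial Y$ is connected of positive even genus. This includes many one-ended groups which do not split over a cyclic subgroup.

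There are four parts. Part I collects the prerequisites and states the results. Part II glues circular orders along a tree. Part III applies this to a hierarchy, and shows that the arcs of the resulting order are quasiconvex. Part IV deduces the theorems and gives examples.

Mann and Rivas [MR] found isolated circular orders on $F_2$, and Matsumoto [Ma] on $PSL(2,\mathbb Z)$. Malicet, Mann, Rivas and Triestino [MMRT] proved that $F_n$ ($n\ge2$) has one if and only if $n$ is even. Su [Su] showed that $F_n\times\mathbb Z$ then has a finitely generated positive cone. These existence results for $F_n$ are the handlebody case of ours. All the non-elementary hyperbolic examples that we have found in the literature are virtually free. We do not prove a converse for odd genus.

Orders on amalgams are studied in [BG], [CG] and [It]. Our gluing rule is akin to that of Ito [It], and to the leftmost sections of Calegari and Dunfield [CD]. Quasiconvexity of arcs is a discrete form of the continuity of a Cannon–Thurston map [CT]. For a related determination of a circular order by finite data, see the work of Frankel, Schleimer and Segerman on veering triangulations [FSS].

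# Part I

Sections 2 and 3 are preparatory. The main results are stated in Section 4.

## 2. Circular orders

A *circular order* on a set $\Omega$ is a map $\Omega^3\to\{0,\pm1\}$ which satisfies the cocycle identity and vanishes exactly on the triples with a repeated entry. We write $[x,y]$ for the closed arc from $x$ to $y$. A pair $(x,y)$ of distinct points is a *step* if $[x,y]=\{x,y\}$.

A *cut* of a circularly ordered set $A$ is a linear order on $A$ inducing the circular order. We picture it as a place where a point can be inserted, from which $A$ is read. In particular, a step is a cut. If $A\subset\Omega$, each point of $\Omega\setminus A$ *lies in* a cut of $A$, and the points lying in a given cut form a linearly ordered interval. A subset of $A$ *reaches* a cut *from the left* (resp. *right*) if it is cofinal (resp. coinitial) in the linear order.

Two disjoint sets are *unlinked* if one lies in a single cut of the other. This relation is symmetric. Disjoint sets which reach a cut from the same side alternate infinitely often, so they are not unlinked.

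The left invariant circular orders of a group $H$ form a compact space $CO(H)$ under pointwise convergence. An order is *isolated* if it is an isolated point of $CO(H)$.

Each order determines a left ordered central extension $\hat H$ of $H$ by $\langle t\rangle\cong\mathbb Z$ [Zh]. Every $g\in H$ has a unique lift $\hat g$ with $1\le\hat g<t$. We have $\hat g\hat h=t^{f(g,h)}\widehat{gh}$, where $f(g,h)\in\{0,1\}$ depends only on the configuration of $1,g,gh$. A triple $(1,g,h)$ of distinct elements is positive if and only if $\hat g<\hat h$. The *positive cone* is the semigroup $\{x\in\hat H\mid x>1\}$.

**Lemma 2.1.** *Let $H\ne1$ be a circularly ordered group.*

1. *Suppose there is a finite set $F\subset H\setminus\{1\}$ such that every arc $[1,g]$ contains a sequence $1=x_0,x_1,\dots,x_n=g$, in this order, with $x_{i-1}^{-1}x_i\in F$. Then the positive cone of $\hat H$ is finitely generated.*
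2. *If $H$ is finitely presented and the positive cone of $\hat H$ is finitely generated, the circular order is isolated.*

*Proof.* (1) We have $1<\hat x_{i-1}^{-1}\hat x_i<t$. So each $\hat g\ne1$ is a product of elements $\hat s$ with $s\in F$. The same holds for $t=\hat g\,\widehat{g^{-1}}$, and hence for every positive element.

(2) The cone is generated by $t$ and the lifts $\hat s$ of a finite generating set $F\subset H\setminus\{1\}$. Take a finite presentation of $H$ on $F$. Then $\hat H$ is presented by the relations that $t$ is central and that $w(\hat s)=t^{n_w}$ for each relator $w$.

The integers $n_w$ depend on finitely many values of $f$, so they are the same for all nearby circular orders. The extension $\hat H'$ of a nearby order is therefore isomorphic to $\hat H$, by a map preserving $t$ and each $\hat s$. This map sends the positive cone into the positive cone, so it preserves the left order. Hence the two circular orders coincide. ∎

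## 3. Sutured manifolds

A *sutured manifold* $(Y,\gamma)$ is given by a closed 1-manifold $\gamma$ which meets every component of $\partial Y$, and divides $\partial Y$ into two subsurfaces $R_+$ and $R_-$ with $\partial R_\pm=\gamma$ and $\chi(R_+)=\chi(R_-)$. We orient $R_+$ by the outward normal and $R_-$ by the inward normal. They induce the same orientation on $\gamma$. These are the balanced sutured manifolds of [Ju], with the annuli shrunk to curves.

The sutured manifold is *taut* if $Y$ is irreducible, and $R_+\cup R_-$ is incompressible and minimizes the Thurston norm in $H_2(Y,N(\gamma))$.

A connected, oriented, properly embedded surface $S$ with nonempty boundary is *good* if $\partial S$ is transverse to $\gamma$ and every component of $\partial S$ meets $\gamma$. Cutting along $S$ gives a possibly disconnected manifold $Y'$. Its boundary contains two copies $S_+$ and $S_-$ of $S$, whose normals point outward and inward respectively. The *decomposition* of $(Y,\gamma)$ along $S$ is $(Y',\gamma')$, where $R'_\pm$ is the union of $S_\pm$ with $R_\pm$ cut open. Thus $\gamma'$ consists of $\gamma$ cut open, together with the arcs of $\partial S_+\cap R_-$ and of $\partial S_-\cap R_+$.

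**Theorem 3.1** (Gabai, Scharlemann, Juhász). *A taut sutured manifold can be reduced to a union of balls, each with one suture, by finitely many decompositions along good surfaces. All the intermediate sutured manifolds are taut.*

A hierarchy ending at a product is given by [Ju, Theorem 8.2], following [Ga] and [Sc]. Its surfaces are made good by [Ju, Lemma 4.5]. A product is then cut into balls along product discs.

**Lemma 3.2.** *If $S$ is good and $(Y',\gamma')$ is taut, then $S$ and the components of $Y'$ are $\pi_1$-injective in $Y$.*

*Proof.* A disc in the interior of $R'_\pm$ contains no component of $\partial S_\pm$, since each of these meets $\gamma'$. Hence $S_\pm$ is $\pi_1$-injective in $R'_\pm$, which is $\pi_1$-injective in $Y'$. The assertion follows from the normal form for amalgams and HNN extensions. ∎

**Theorem 3.3** (Thurston; see [Mo]). *If $Y$ is irreducible and atoroidal, then $G$ is word hyperbolic and all its finitely generated subgroups are quasiconvex.*

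Indeed, $G$ is a convex cocompact Kleinian group with nonempty domain of discontinuity. Finitely generated subgroups of such a group are again convex cocompact.

## 4. The main results

**Theorem 1.** *Let $Y$ be irreducible and atoroidal, with connected boundary of positive even genus. Then $G$ has an isolated circular order for which the positive cone of $\hat G$ is finitely generated.*

We deduce it from the following.

**Theorem 2.** *Let $(Y,\gamma)$ be a taut atoroidal sutured manifold, other than a ball, with $\gamma$ connected. Then $G$ has an isolated circular order for which the positive cone of $\hat G$ is finitely generated. The immediate successor of $1$ is represented by $\gamma$.*

# Part II

We glue circular orders along a tree. The result is Proposition 5.1, and Lemma 6.1 lists the consequences used later.

## 5. Trees of circular orders

Let $T$ be a tree with oriented edges, each thought of as going up. Let $\Omega$ be the union of circularly ordered sets $\Omega_v$, indexed by the vertices. We assume the following.

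(T1) Sets at distinct nonadjacent vertices are disjoint. For an edge $e$ with ends $u,v$, the set $\Omega_e=\Omega_u\cap\Omega_v$ has at least two points, and the two orders agree on it.

(T2) If two edges both go up from $v$, or both go down from $v$, their sets are unlinked in $\Omega_v$.

By (T1), the sets $\Omega_e$ are pairwise disjoint, and each point outside $\Omega_e$ is either *above* or *below* $e$.

**Proposition 5.1.** *There is a unique circular order on $\Omega$ which extends the given ones and satisfies:*

(R) *In each cut of each $\Omega_e$, the points below $e$ precede the points above $e$.*

*Proof.* It suffices to treat finite subtrees, which we do by induction. Suppose the order is defined on the union $\Omega'$ of the sets of a subtree $T'$. Attach a new vertex by an edge $e$. Reversing all orders and all edges if necessary, we may assume that the new vertex is below $e$.

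Rule (R) for $e$ leaves exactly one choice: in each cut of $\Omega_e$, the new points come first. We must verify (R) for a new point $y$ and an edge $e'$ of $T'$. Let $c$ be the cut of $\Omega'$ containing $y$. By construction, $\Omega_e$ reaches $c$ from the left.

*Case 1: $\Omega_{e'}$ does not reach $c$ from the left.* The points of $\Omega_e$ close enough to $c$ on its left lie in the same cut of $\Omega_{e'}$ as $y$, and on the same side of $e'$ as $y$. A point of that cut on the other side of $e'$ precedes all of them or follows all of them, as (R) prescribes. It has the same position relative to $y$.

*Case 2: $\Omega_{e'}$ reaches $c$ from the left.* Let $f$ be an edge between $e$ and $e'$. We claim that $\Omega_f$ also reaches $c$ from the left. Otherwise a final segment of $c$ lies in one cut of $\Omega_f$. By (R), a smaller final segment lies on one side of $f$. This is impossible, since $\Omega_e$ and $\Omega_{e'}$ lie on opposite sides of $f$.

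So no two consecutive edges on the path from $e$ to $e'$ have unlinked sets. By (T2), the path goes up all the way, and $y$ is below $e'$. Since $\Omega_{e'}$ reaches $c$ from the left, $y$ precedes every point of $\Omega'$ in its cut of $\Omega_{e'}$. Thus (R) holds. ∎

By uniqueness, the order is invariant under any group preserving the data.

## 6. Consequences of the gluing rule

Let $U_e$ be the union of $\Omega_e$ and the set of points above $e$.

**Lemma 6.1.**

1. *A set which is below $e$ and lies in one cut of $\Omega_e$ is unlinked with $U_e$.*
2. *If $e\ne e'$ go up from the same vertex, then $U_e$ and $U_{e'}$ are unlinked.*
3. *Let $v$ be an end of $e$, and let $y$ be on the other side of $e$. If $y$ lies in a step of $\Omega_v$, then an endpoint of that step belongs to $\Omega_e$.*

*Statements (1) and (2) also hold with up and down exchanged.*

*Proof.* (1) By (R), the points below $e$ in a given cut form an interval which misses $U_e$.

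(2) By (T2) and (1), $\Omega_{e'}$ is unlinked with $U_e$. So $U_e$ lies in one cut of $\Omega_{e'}$, and it is below $e'$. Apply (1) again.

(3) Otherwise both endpoints lie in the same cut of $\Omega_e$ as $y$, one before $y$ and one after it. This contradicts (R). ∎

# Part III

We define adapted orders and construct them by induction along a hierarchy. The result is Theorem 7.2.

## 7. Adapted orders

On a simply connected oriented surface, the boundary points carry a *boundary order*: three points are ordered as the legs of an embedded tripod joining them. This order is inherited by subsurfaces. Disjoint connected subsurfaces meet the boundary in unlinked sets.

Suppose the surface is the universal cover of a compact surface with finitely many marked points on each boundary component, at least one on each. Adding its ends turns it into a closed disc. This shows the following facts about the lifted marked points.

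- The steps are the pairs which are consecutive along the boundary.
- Every other cut has no first or last point, and corresponds to an end of the surface.
- A monotone sequence reaching such a cut, from either side, converges to that end.

Now let $(Y,\gamma)$ be taut and atoroidal. Let $X$ be the universal cover of $Y$, with a lifted path metric $d$. It is Gromov hyperbolic by Theorem 3.3. Denote by $\tilde\gamma$ and $\tilde R_\pm$ the preimages of $\gamma$ and $R_\pm$. The components of $\tilde R_\pm$ are simply connected.

Choose a finite set $Z\subset\gamma$ meeting every component of $\gamma$. Its preimage $\Omega$ is the set of *marked points*.

**Definition 7.1.** A $G$-invariant circular order on $\Omega$ is *adapted* if it satisfies (A)–(D).

(A) Any two marked points which are consecutive along $\tilde\gamma$ form a step.

(B) On each component of $\tilde R_\pm$, it agrees with the boundary order.

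(C) The marked points of distinct components of $\tilde R_+$ are unlinked, and likewise for $\tilde R_-$.

(D) There is $D$ such that, for all distinct $x,y\in\Omega$, every point of a geodesic from $x$ to $y$ is within $D$ of a point of the arc $[x,y]$.

The existence of an adapted order does not depend on $Z$. This is clear for a ball. Otherwise, tautness implies that each component of $\tilde\gamma$ is a line. By (A), its marked points form an interval, so the order amounts to an order on the set of these lines. Changing $Z$ preserves (A)–(C) and alters each arc by a bounded Hausdorff distance.

**Theorem 7.2.** *Every taut atoroidal sutured manifold has an adapted order.*

Sections 8 and 9 prove this by induction on the length of a hierarchy from Theorem 3.1. For a ball, take the order of $\gamma$. In general, let $S$ be the first surface of the hierarchy. By Lemma 3.2, the components of $Y'$ are atoroidal, so they have adapted orders.

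## 8. Gluing along a good surface

Choose $Z$ to contain $\partial S\cap\gamma$, and so that no two consecutive points of $Z$ both lie on $\partial S$. It induces a marking of $\gamma'$ which meets every suture.

Let $T$ be the tree dual to the lifts of $S$. An edge $e$ corresponds to a lift $S_e$. A vertex $v$ corresponds to the closure $X_v$ of a complementary region, which is a universal cover of a component of $Y'$. We declare that $e$ goes up from $v$ if $S_e$ belongs to $\tilde R'_+$ in $X_v$.

Let $\Omega_v=\Omega\cap X_v$, ordered equivariantly by the adapted orders of $Y'$. By (B) for $Y'$, both ends of $e$ induce the boundary order on $\Omega_e=\Omega\cap S_e$. This gives (T1). Condition (T2) follows from (B) and (C) for $Y'$. Proposition 5.1 now yields a $G$-invariant circular order on $\Omega$.

**Lemma 8.1.** *Let $\kappa$ be a step of $\Omega_e$. If the corresponding arc of $\partial S_e$ lies in $\tilde R_+$, no point above $e$ lies in $\kappa$. If it lies in $\tilde R_-$, no point below $e$ lies in $\kappa$.*

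*Proof.* In the first case, let $v$ be the upper end of $e$. The arc is part of a suture of $X_v$, so $\kappa$ is a step of $\Omega_v$ by (A) for $Y'$. Its endpoints belong to no edge set other than $\Omega_e$. By Lemma 6.1 (3), no point beyond another edge at $v$ lies in $\kappa$. The second case is symmetric. ∎

**Lemma 8.2.** *The order satisfies (A) and (B).*

*Proof.* Let $p,q$ be consecutive along $\tilde\gamma$. They form a step of some $\Omega_v$. Suppose that a point $y$ lies in this step. Then $y$ is beyond some edge $e$ at $v$. By Lemma 6.1 (3) and the choice of $Z$, exactly one of $p,q$ is in $\Omega_e$. The other lies in the same step of $\Omega_e$ as $y$, but on the opposite side of $e$. This contradicts Lemma 8.1 and proves (A).

The lifts of $\partial S$ cut each component of $\tilde R_\pm$ into a tree of *pieces*. Each piece is a subsurface of $\tilde R'_\pm$ in some $X_v$, so its marked points are in the boundary order.

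Suppose the same holds for a finite connected union of pieces, and attach one more piece along an arc with endpoints $p,q$. The marked points of the old union and of the new piece lie in the two opposite arcs bounded by $p$ and $q$. So the enlarged union is also in the boundary order. This proves (B). ∎

**Lemma 8.3.** *The order satisfies (C).*

*Proof.* By symmetry, we treat $\tilde R_+$. Adjacent pieces share marked points. So it suffices to show that disjoint pieces $Q\subset X_v$ and $Q'\subset X_{v'}$ have unlinked sets of marked points $A$ and $A'$. If $v=v'$, this follows from (B) and (C) for $Y'$.

Suppose that the first edge $e$ of the path from $v$ to $v'$ goes up. Then $A'\subset U_e$. If $Q$ misses $S_e$, then $A$ is unlinked with $\Omega_e$, and Lemma 6.1 (1) applies.

If $Q$ meets $S_e$, it does so in one arc of $\partial S_e\cap\tilde R_+$, corresponding to a step $(p,q)$ of $\Omega_e$. Then $\{p,q\}\subset A\subset[p,q]$. By Lemma 8.1, $A'$ misses $[p,q]$. So $A$ and $A'$ are unlinked.

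The same argument works if the first edge from $v'$ to $v$ goes up. In the remaining case, the path contains two edges $e,e'$ going up from a common vertex, with $A\subset U_e$ and $A'\subset U_{e'}$. Apply Lemma 6.1 (2). ∎

## 9. Quasiconvexity of arcs

By Theorem 3.3, the spaces $X_v$ and $S_e$ are uniformly quasi-isometrically embedded in $X$. Hence (D) holds for the arcs of each $\Omega_v$, with geodesics taken in $X$ and with a uniform constant $D_0$.

For $x,y\in\Omega$, let $\ell(x,y)$ be the least distance in $T$ between vertices whose sets contain $x$ and $y$. Suppose $n=\ell(x,y)\ge1$. Let $v_0,\dots,v_n$ be the path realizing it, with edges $e_1,\dots,e_n$. Call $(x,y)$ *tight* if the arc $[x,y]$ misses all of
$$\Omega_{e_1},\ \Omega_{v_1},\ \dots,\ \Omega_{v_{n-1}},\ \Omega_{e_n}.$$
By minimality, $x$ and $y$ themselves belong to none of these sets.

**Lemma 9.1.** *There is a constant $N$ with the following property. If $(x,y)$ is tight, then $n\le N$. Moreover, there are $x'\in\Omega_{v_0}$ and $y'\in\Omega_{v_n}$ with $d(x',y')\le N$, such that $x,x',y',y$ occur in this order on $[x,y]$. Here $x'=x$ and $y'=y$ are allowed.*

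*Proof.* The arc $[x,y]$ lies in a single cut $\kappa_i$ of each $\Omega_{e_i}$. By (R), in $\kappa_i$ all the points on the side of $x$ precede all the points on the side of $y$. Both sides occur, so $\kappa_i$ is not a step, by Lemma 8.1. It therefore corresponds to an end of $S_{e_i}$, and so to a point $\xi_i\in\partial X$.

We claim that all the $\xi_i$ coincide. For $0<i<n$, the points $x$ and $y$ lie in the same cut $c$ of $\Omega_{v_i}$. Since $x$ precedes all the points of $\Omega_{v_i}$ in $\kappa_i$, the set $\Omega_{e_i}$ reaches $c$ from the left. Likewise $\Omega_{e_{i+1}}$ reaches $c$ from the right.

Choose monotone sequences $p_k\in\Omega_{e_i}$ and $q_k\in\Omega_{e_{i+1}}$ reaching $c$. They converge to $\xi_i$ and $\xi_{i+1}$. The arcs $[p_k,q_k]$ of $\Omega_{v_i}$ eventually miss any given point. By (D) for $\Omega_{v_i}$, the geodesics from $p_k$ to $q_k$ leave every compact set. Hence $\xi_i=\xi_{i+1}$. Call the common point $\xi$.

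Let $o$ be a point far along a geodesic ray towards $\xi$. Then $o$ is uniformly close to each $S_{e_i}$, and to the rays from $x$ and from $y$ to $\xi$. A ball of given radius meets boundedly many lifts of $S$, so $n$ is bounded.

Now let $q_k\in\Omega_{e_1}$ be a monotone sequence reaching $\kappa_1$ from the right. For large $k$, a geodesic from $x$ to $q_k$ passes uniformly close to $o$. So the arc $[x,q_k]$ of $\Omega_{v_0}$ contains a point uniformly close to $o$. There are only finitely many such points, so one of them, $x'$, serves for infinitely many $k$.

This point $x'$ lies in $\kappa_1$ and does not precede $x$. It is on the same side of $e_1$ as $x$, so it precedes $y$. Thus $x'\in[x,y]$.

In the same way, we find $y'\in\Omega_{v_n}\cap[x,y]$ uniformly close to $o$. Rule (R) for $e_1$ shows that $x'$ precedes $y'$. ∎

**Lemma 9.2.** *For each $n$, condition (D) holds for the pairs with $\ell(x,y)\le n$, with a constant $D(n)$.*

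*Proof.* If $\ell(x,y)\ge1$ and $(x,y)$ is not tight, the arc contains a point $z$ of one of the sets listed above. Both $\ell(x,z)$ and $\ell(z,y)$ are smaller than $\ell(x,y)$. By induction, we obtain a sequence
$$x=x_0,\ x_1,\ \dots,\ x_m=y,\qquad m\le2^n, \tag{9.1}$$
in order along $[x,y]$. Each term belongs to a vertex set on the path from $x$ to $y$. Each consecutive pair is tight or lies in a common vertex set.

Refine the tight pairs by Lemma 9.1. We obtain a geodesic path from $x$ to $y$ with at most $3\cdot2^n$ sides, each within $\max\{D_0,N\}$ of the arc. Since $X$ is hyperbolic, a geodesic from $x$ to $y$ stays within a distance of this path depending only on $n$. ∎

**Proof of Theorem 7.2.** It remains to remove the dependence on $n$. Let $o$ be a point of a geodesic from $x$ to $y$, with $o\in X_u$. Let $v_j$ be the vertex nearest to $u$ on the path $v_0,\dots,v_n$ from $x$ to $y$. Give each term of (9.1) an index $i$ such that it belongs to $\Omega_{v_i}$. By Lemma 9.1, consecutive indices differ by at most $N+2$.

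Let $L$ be a large constant. Let $b$ be the first term of index greater than $j+L$, or $b=y$ if there is none. Let $a$ be the last term before $b$ of index less than $j-L$, or $a=x$ if there is none. Then
$$\ell(a,b)\le2(L+N+2).$$

If $a\ne x$, then $x$ and $a$ lie in a closed half-space of $X$, bounded by a lift of $S$ and separated from $o$ by at least $L-1$ further lifts. These half-spaces are uniformly quasiconvex, because their frontiers are. Distinct lifts of $S$ are a definite distance apart. So if $L$ is large enough, independently of $x$, $y$ and $o$, a geodesic from $x$ to $a$ stays far from $o$. The same holds for $b$ and $y$ if $b\neq y$.

Geodesic quadrilaterals in $X$ are uniformly thin. Hence $o$ is uniformly close to a geodesic from $a$ to $b$. By Lemma 9.2, it is uniformly close to $[a,b]\subset[x,y]$. This proves (D). ∎

# Part IV

We prove the two theorems and give examples.

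## 10. Proof of Theorem 2

Take $Z$ to be a single point. Then $G$ acts freely and transitively on $\Omega$, so an adapted order is a left invariant circular order on $G$. By (A), the successor of $1$ is represented by $\gamma$.

Suppose $d(x,y)\ge2D+2$. Apply (D) to the midpoint of a geodesic from $x$ to $y$. We obtain $z\in[x,y]$ with
$$d(x,z),\ d(z,y)\ \le\ \tfrac12d(x,y)+D\ \le\ d(x,y)-1.$$
By induction, every arc is subdivided into finitely many arcs whose endpoints are at distance less than $2D+2$. Such pairs form finitely many $G$-orbits. Both parts of Lemma 2.1 now apply. ∎

## 11. Choice of the suture

Theorem 1 follows from Theorem 2 and the next proposition.

**Proposition 11.1.** *Let $Y$ be irreducible and atoroidal, with connected boundary of genus $2h\ge2$. There is a curve $\gamma$ dividing $\partial Y$ into two surfaces of genus $h$ such that $(Y,\gamma)$ is taut.*

*Proof.* The image of $H^1(Y;\mathbb R)$ in $H^1(\partial Y;\mathbb R)$ is a Lagrangian subspace $\Lambda$ for the cup product $\omega$, of dimension $2h$. Choose a subspace $W\subset H^1(Y;\mathbb R)$ mapped isomorphically onto $\Lambda$.

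Let $\gamma$ be any curve dividing $\partial Y$ into two surfaces of genus $h$. It is connected and null-homologous, so $H^1(Y,\gamma)=H^1(Y)$. Hence an oriented surface $F\subset Y$, closed or bounded by $\gamma$, defines an alternating form
$$\omega_F(a,b)=\langle a\cup b,[F]\rangle$$
on $W$. This form depends linearly on the class of $F$ in $H_2(Y,\gamma)$. For connected $F$, its rank is at most twice the genus of $F$.

Since $Y$ is irreducible and atoroidal, the Thurston norm on $H_2(Y;\mathbb R)$ is a genuine norm [Th]. So the set $\mathcal C$ of integral classes of norm at most $2h$ is finite. We claim that $\gamma$ can be chosen so that
$$\omega_{R_+}-\omega_C\ \text{ is nondegenerate for every } C\in\mathcal C. \tag{11.1}$$

Start with any $\gamma$, and let $\pi$ be the projection of $H^1(\partial Y)=H^1(R_+)\oplus H^1(R_-)$ onto the first summand. By moving $\gamma$ with a mapping class, we can turn $\omega_{R_+}$ into
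$$\omega_g(a,b)=\omega(\pi ga,\pi gb),\qquad a,b\in\Lambda,$$
for any $g\in Sp(4h,\mathbb Z)$.

The function $\det(\omega_g-\omega_C)$ is a polynomial on $Sp(4h,\mathbb R)$, and it is not identically zero. Indeed, $\omega_g$ is nondegenerate when $g\Lambda$ is the graph of an anti-symplectic isomorphism between the two summands. Precomposing $g$ with an element acting on $\Lambda$ as a large scalar $s$ then multiplies $\omega_g$ by $s^2$. The variety $Sp(4h)$ is irreducible and $Sp(4h,\mathbb Z)$ is Zariski dense in it. The claim follows.

Suppose that a surface $F$ of norm less than $2h-1$ represents $[R_+]$ in $H_2(Y,N(\gamma))$. Cap off inessential boundary curves, and join adjacent oppositely oriented ones by annuli. This does not increase the norm, so we may assume $\partial F=\gamma$.

Write $F=F_0\cup C$, where $F_0$ is the component with boundary and $C$ is closed. Then $[C]\in\mathcal C$ and $\omega_{F_0}=\omega_{R_+}-\omega_C$. By (11.1), $F_0$ has genus at least $h$, and hence norm at least $2h-1$. This is a contradiction.

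Thus $R_+$ minimizes the norm. So does the homologous surface $R_-$, and so does their union, by homogeneity of the norm. Both are incompressible, since a compression would lower the norm. ∎

## 12. Examples

**Geodesic boundary.** Theorem 1 applies to every compact orientable hyperbolic 3-manifold with connected totally geodesic boundary of even genus. These groups are one-ended and do not split over a cyclic subgroup.

**Free products.** Let $Y$ be irreducible and atoroidal, with $G\neq1$ and with $b$ boundary components. Attaching $r\ge b-1$ one-handles, we can make the boundary connected, of genus $1-\chi(Y)+r$. Hence $G*F_r$ has an isolated circular order whenever $r\ge b-1$ and $\chi(Y)-r$ is odd.

**Finite lifts.** The condition $H^2(Y;\mathbb Z)=0$ holds, for instance, for every $Y\subset S^3$ with connected boundary. Under it we can pass to finite covers of the circle, as is done in [MR] and [Ma].

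**Corollary 12.1.** *In Theorem 1, suppose also that $H^2(Y;\mathbb Z)=0$. Then $G\times\mathbb Z$ has a finitely generated positive cone, and $G$ has infinitely many isolated circular orders up to automorphism.*

*Proof.* Since $Y$ is aspherical, the extension splits as $\hat G=G\times\langle t\rangle$. This gives the first assertion.

Let $c$ be the successor of $1$, so that $\hat c$ is the least positive element of $\hat G$. By (B), the order on $\pi_1(R_+)$ comes from a Fuchsian action of the genus $h$ surface $R_+$. Its boundary element $c$ is a product of commutators, and the usual Euler number computation gives $\hat c=(c,t^{\pm(2h-1)})$.

For $n$ prime to $2h-1$, consider the ordered subgroup $\hat G_n=G\times\langle t^n\rangle$. The element $\hat c$ generates $\hat G/\hat G_n$. So for each $x\in\hat G$, there is a least element of $\hat G_n$ not smaller than $x$, and it has the form $x\hat c^{\,i}$ with $0\le i<n$.

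Write a positive element of $\hat G_n$ as a product of generators $s$ of the cone of $\hat G$. Round each partial product up in this way. It follows that the cone of $\hat G_n$ is generated by the finitely many positive elements of $\hat G_n$ of the form $\hat c^{-i}s\,\hat c^{\,i'}$, with $0\le i,i'<n$.

By Lemma 2.1 (2), the induced circular order on $\hat G_n/\langle t^n\rangle=G$ is isolated. Its successor of $1$ is $c^n$. The index of $\langle c^n\rangle$ in the maximal cyclic subgroup containing it is invariant under automorphisms, and is different for different $n$. ∎

**Question.** Let $Y$ be irreducible and atoroidal, with connected boundary of odd genus at least $3$. Can $G$ have an isolated circular order? For handlebodies the answer is no, by [MMRT].
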